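\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{{\mathbb S^{d-1}}}
\newcommand{\qt}{\mathbb T_\theta^d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hd}{{\dot H^1_d}}
\newcommand{\ri}{\mathrm i}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

\begin{document}

\title{An elementary approach to quantum differentiability on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of McDonald, Sukochev and Xiong that $\qd x\in\cL_{d,\infty}$ if and only if $x\in\Hd(\qt)$. It uses no double operator integrals, interpolation, pseudodifferential calculus or Tauberian theorems. It also gives the singular value asymptotics of $\qd x$ and the trace formula for $|\qd x|^d$, whose original statement needs a correction when $d\geq3$.
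\end{abstract}

\maketitle

\section{Introduction}

In the quantised calculus of A.~Connes \cite{Connes}, the differential of a function $x$ is replaced by the operator $\qd x=\ri[\sgn(D),x]$, where $D$ is a Dirac operator. The regularity of $x$ is then reflected in the decay of the singular values $\mu(k,\qd x)$. In dimension $d\geq 2$ the critical rate is $k^{-1/d}$, which corresponds to the ideal $\cL_{d,\infty}$.

On $\R^d$, S.~Janson and T.~Wolff \cite{JW} showed that only constants satisfy $\qd x\in\cL_d$. The condition $\qd x\in\cL_{d,\infty}$ is equivalent to $\nabla x\in L_d$ by the work of R.~Rochberg and S.~Semmes \cite{RS} and the appendix of \cite{CST}. An operator-theoretic proof and a trace formula were given in \cite{LMSZ}, and singular value asymptotics in \cite{FSZ}.

E.~McDonald, F.~Sukochev and X.~Xiong \cite{MSX} obtained the corresponding characterisation on the quantum torus $\qt$. Later Sukochev, Xiong and D.~Zanin \cite{SXZ} found the asymptotics of $\mu(k,\qd x)$ in that setting. This paper derives these results from two short arguments. The upper bound comes from computing the trace of a finite matrix in a well-chosen basis, and the asymptotics come from computing moments of a band matrix.

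\subsection{Main results}
Throughout, $d\geq2$ and $\theta$ is any real antisymmetric $d\times d$ matrix. Positive constants $c_d,C_d$ depend only on $d$ and may change from line to line. The remaining notation is explained in Section \ref{sec-notation}. The statements are numbered as in \cite{MSX}.

\begin{thm}\label{sufficiency}
If $x\in\Hd(\qt)$, then $\qd x$ extends to an operator in $\cL_{d,\infty}$, and
$\|\qd x\|_{d,\infty}\leq C_d\|x\|_\Hd$.
\end{thm}

For $x\in \Hd(\qt)$ and $s\in\Sp$, put
\[
 b_j(s)=\partial_jx-s_j\sum_{k=1}^ds_k\partial_kx,\qquad
 A_x(s)=\sum_{j=1}^d\gamma_j\otimes b_j(s).
\]
With $ds$ the unnormalised surface measure, define the seminorm
\[
 \cN(x)=\Big(\frac1{d(2\pi)^d}\int_\Sp(\tr\otimes\tau)\big(|A_x(s)|^d\big)\,ds\Big)^{1/d}.
\]

\begin{thm}\label{trace}
Let $x\in\Hd(\qt)$, not necessarily self-adjoint. For every continuous normalised trace $\varphi$ on $\cL_{1,\infty}$,
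\[
 \varphi(|\qd x|^d)=\lim_{k\to\infty}k\,\mu(k,\qd x)^d=\cN(x)^d .
\]
\end{thm}

\begin{cor}\label{bound}
For $x$ and $\varphi$ as above, $c_d\|x\|_\Hd^d\leq\varphi(|\qd x|^d)\leq C_d\|x\|_\Hd^d$.
\end{cor}

The third theorem completes the characterisation.

\begin{thm}\label{necessity}
If $x\in L_2(\qt)$ and $\qd x$ extends to an operator in $\cL_{d,\infty}$, then $x\in\Hd(\qt)$, and $\|x\|_\Hd\leq C_d\|\qd x\|_{d,\infty}$.
\end{thm}

\begin{cor}\label{triviality}
If $0<p\leq d$, the only $x\in L_2(\qt)$ with $\qd x\in\cL_p$ are the constants.
\end{cor}

Theorem \ref{trace} differs from \cite[Theorem 1.2]{MSX}, which asserts that for self-adjoint $x$,
\begin{equation}\label{printed}
 \varphi(|\qd x|^d)=c_d\int_\Sp\tau\Big(\Big(\sum_{j=1}^d|b_j(s)|^2\Big)^{d/2}\Big)\,ds .
\end{equation}
Theorem \ref{trace} gives \eqref{printed} if $d=2$ or if the torus is commutative. In every other case \eqref{printed} is false, because $A_x(s)^2$ also contains the commutators $[b_j(s),b_k(s)]$. We prove this in Proposition \ref{correction}. The other four statements are unaffected.

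\subsection{Comparison to earlier proofs}
In \cite{MSX}, sufficiency rests on double operator integrals, interpolation and the abstract Cwikel estimates of \cite{LeSZ}. The trace formula, and through it necessity, rests on the pseudodifferential calculus of $\qt$, operator Lipschitz estimates for the absolute value and a $C^*$-algebraic form of Connes' trace theorem. The asymptotics in \cite{SXZ} use operator zeta functions and a noncommutative Wiener--Ikehara theorem. Recent work on fractional commutators \cite{Zhang} and on Weyl laws for spectral triples \cite{Ponge} also uses double operator integrals. T.~Hyt\"onen \cite{Hyt} has a simple proof of the upper bound on metric measure spaces of dimension $d>2$. It relies on pointwise kernel bounds and does not cover quantum tori or $d=2$.

None of these results is used below. Apart from the spectral theorem and basic properties of noncommutative $L_p$-spaces, we need only the textbook facts in Section \ref{sec-notation}.

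The contribution is the proof, not the five statements. In particular the limit in Theorem \ref{trace} is due to \cite{SXZ}, and a Clifford-valued coefficient of the same form appears in \cite{Tian} for quantum Euclidean spaces. Several ideas are also borrowed. Lemma \ref{rumin} is a dual form of an inequality of E.~Lieb \cite{Lieb}. We prove it by the method of M.~Rumin \cite{Rumin}, which R.~Frank \cite{Frank} applied to Cwikel's theorem, including its operator-valued version. Frank also uses a basis of a spectral subspace that is orthonormal for the kinetic energy, and in \cite{Frank2} he relates Riesz commutators to inequalities for orthonormal systems. Identity \eqref{sylvester} is a Sylvester equation, of a kind familiar from the perturbation theory of spectral subspaces \cite{DK}. Our main observation is that, in such a basis, one can take the trace of this equation and need not solve it. The moment argument in Section \ref{sec-poly} is modelled on that of M.~Kac, W.~Murdock and G.~Szeg\H{o} \cite{KMS} for slowly varying Toeplitz matrices. The approximation in Section \ref{sec-trace} is that of M.~Birman and M.~Solomyak \cite[Section 11.6]{BS}, and the use of Fej\'er means in Section \ref{sec-nec} follows \cite{MSX}.

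\section{Notation}\label{sec-notation}

\subsection{Operators, ideals and traces}
General references are \cite{BS,LSZ}. The singular values of a bounded operator $T$ are
\begin{equation}\label{maxmin}
 \mu(k,T)=\sup_{\dim E=k+1}\ \min_{\eta\in E,\ \|\eta\|=1}\|T\eta\|,\qquad k\geq0 .
\end{equation}
The ideal $\cL_p$ is defined by $\sum_k\mu(k,T)^p<\infty$, and $\cL_{p,\infty}$ by finiteness of the quasi-norm $\|T\|_{p,\infty}=\sup_k(k+1)^{1/p}\mu(k,T)$. By \eqref{maxmin},
\begin{equation}\label{fatou}
 \|T\|_{p,\infty}\leq\sup_r\|T_r\|_{p,\infty}\quad\text{if } T_r\to T\text{ strongly}.
\end{equation}
For compact operators we have the Ky Fan relations
\begin{align}
 \mu(k+l,S+T)&\leq\mu(k,S)+\mu(l,T),\label{fan1}\\
 \sum_{k<m}\mu(k,T)&=\sup\sum_{i=1}^m|\langle T\phi_i,\psi_i\rangle|,\label{fan2}
\end{align}
where the supremum is over orthonormal systems $(\phi_i)$ and $(\psi_i)$. For $c\geq0$, the relation $k\mu(k,T)^d\to c$ is equivalent to $R^{-d}\#\{k:\mu(k,T)>1/R\}\to c$ as $R\to\infty$.

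A trace on $\cL_{1,\infty}$ is a unitarily invariant linear functional. It is normalised if it equals $1$ on positive operators with $\mu(k,T)=1/(k+1)$. Every trace on $\cL_{1,\infty}$ vanishes on operators of finite rank \cite[Theorem 5.7.8]{LSZ}.

We use the method of moments \cite[Section 30]{Bill} in the following form. Let $\nu_R$ and $\nu$ be finite positive measures on $\R$, with $\nu$ compactly supported. If every moment of $\nu_R$ tends to the corresponding moment of $\nu$, then $\nu_R\to\nu$ weakly. In particular $\nu_R((1,\infty))\to\nu((1,\infty))$ provided that $\nu(\{1\})=0$.

\subsection{Noncommutative tori}
\subsubsection{Basic definitions}
The von Neumann algebra $L_\infty(\qt)$ is generated by unitaries $U_1,\dots,U_d$ with $U_jU_k=e^{2\pi\ri\theta_{j,k}}U_kU_j$. Write $U^n=U_1^{n_1}\cdots U_d^{n_d}$ for $n\in\Z^d$. The faithful normal tracial state $\tau$ is given by $\tau(U^n)=\delta_{n,0}$, and $L_p(\qt)$ is the associated $L_p$-space \cite{PX}. The $U^n$ form an orthonormal basis of $L_2(\qt)$, and $U^lU^n$ is a unimodular multiple of $U^{l+n}$. We write $x=\sum_n\widehat x(n)U^n$, and call $x$ a polynomial if the sum is finite.

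The group $\T^d$ acts by the trace-preserving automorphisms $\alpha_z(U^n)=z^nU^n$. The Fej\'er kernel $K_L$ of $\T^d$ is nonnegative with integral $1$, and the Fej\'er means
\[
 x_L=\int_{\T^d}K_L(z)\alpha_z(x)\,dz=\sum_n\prod_{j=1}^d\Big(1-\frac{|n_j|}{L+1}\Big)_+\widehat x(n)U^n
\]
are polynomials. For $1\leq p<\infty$, the maps $x\mapsto x_L$ are contractions on $L_p(\qt)$ and tend to the identity on the dense subspace of polynomials. Hence $x_L\to x$ for all $x\in L_p(\qt)$.

Let $N=2^{\lfloor d/2\rfloor}$ and $\cM=M_N(\C)\otimes L_\infty(\qt)$, with the trace $\sigma=\tr\otimes\tau$, so that $\sigma(1)=N$. The algebra $\cM$ acts by left multiplication on $H=\C^N\otimes L_2(\qt)$, and we identify $x$ with $1\otimes x$. Fix an orthonormal basis $(v_a)$ of $\C^N$. The vectors $e_{a,n}=v_a\otimes U^n$ form an orthonormal basis of $H$, and we let $H_0$ be their linear span. Any $y\in L_2(\cM)$ maps $H_0$ into $H$. Since $\tau$ is a trace,
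\begin{equation}\label{diagonal}
 \sum_{a=1}^N\langle ye_{a,n},e_{a,n}\rangle=\sigma(y)\qquad\text{for every }n\in\Z^d .
\end{equation}

\subsubsection{Calculus for quantum tori}
The derivations are $\partial_jU^n=2\pi\ri n_jU^n$, and they commute with the involution. The space $\Hd(\qt)$ consists of the Fourier series $x$ with all $\partial_jx\in L_d(\qt)$. Its seminorm is $\|x\|_\Hd=(\sum_j\|\partial_jx\|_d^d)^{1/d}$. Since $d\geq2$, Plancherel's identity shows that such an $x$ lies in $L_2(\qt)$, with
\begin{equation}\label{poincare}
 \|x-\widehat x(0)\|_2\leq C_d\|x\|_\Hd .
\end{equation}
Moreover $\|x-x_L\|_\Hd\to0$, because $\partial_j(x_L)=(\partial_jx)_L$.

Let $\gamma_1,\dots,\gamma_d\in M_N(\C)$ be self-adjoint with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{j,k}$, and put $\Gamma(x)=\sum_j\gamma_j\otimes\partial_jx$. The anticommutator of $\gamma_j\otimes1$ with $\Gamma(x)$ is $2\otimes\partial_jx$, so
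\begin{equation}\label{gradient}
 c_d\|x\|_\Hd\leq\|\Gamma(x)\|_d\leq C_d\|x\|_\Hd .
\end{equation}

The Dirac operator is $D=-\ri\sum_j\gamma_j\otimes\partial_j$. On $\C^N\otimes U^n$, the operator $|D|$ is the scalar $2\pi|n|$ and $F=\sgn(D)$ is the matrix $f(n)$, where
\[
 f(\xi)=\sum_{j=1}^d\frac{\xi_j}{|\xi|}\gamma_j,\qquad\xi\neq0 .
\]
Either convention $f(0)=0$ or $f(0)=1$ may be used. For $x\in L_2(\qt)$ we define $\qd x=\ri(Fx-xF)$ on $H_0$. Explicitly,
\begin{equation}\label{matrix}
 (\qd x)(v\otimes U^n)=\ri\sum_{l\in\Z^d}\widehat x(l)\big(f(n+l)-f(n)\big)v\otimes U^lU^n .
\end{equation}
In \cite{MSX} the initial domain consists of all $\eta\in H$ with rapidly decreasing coefficients. This gives the same bounded extensions, since for such $\eta$ the Fourier series of $\eta$ and $F\eta$ converge in the uniform norm.

\section{A Cwikel-type estimate for orthonormal systems}

Let $P_t=\chi_{(0,t]}(|D|)$. This projection has finite rank, and its range lies in $H_0$.

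\begin{lem}\label{rumin}
Let $\psi_1,\dots,\psi_m\in H_0$ be orthogonal to $\ker D$ and satisfy $\langle|D|\psi_i,\psi_j\rangle=\delta_{i,j}$. Then for every self-adjoint $y\in L_d(\cM)$,
\[
 \sum_{i=1}^m|\langle y\psi_i,\psi_i\rangle|\leq C_d\,m^{1-1/d}\|y\|_d .
\]
\end{lem}

\begin{proof}
The components of $\psi_i$ are bounded, so $y\mapsto\langle y\psi_i,\psi_i\rangle$ is a positive functional which is continuous in the $L_1$-norm. Replacing $y$ by $|y|$ and rescaling, we may assume that $y\geq0$ and $\|y\|_d^d=m$. We must then bound the sum by $C_dm$.

Let $q_t=\chi_{(t,\infty)}(y)\in\cM$. As $y=\int_0^\infty q_t\,dt$, we have
\[
 \langle y\psi_i,\psi_i\rangle=\int_0^\infty\|q_t\psi_i\|^2dt
 \leq2\int_0^\infty\|(1-P_t)\psi_i\|^2dt+2\int_0^\infty\|q_tP_t\psi_i\|^2dt .
\]
The first integral on the right equals $\langle|D|\psi_i,\psi_i\rangle=1$. For the second, note that the vectors $|D|^{1/2}\psi_i$ are orthonormal. Computing the Hilbert--Schmidt norm in the basis $(e_{a,n})$ and using \eqref{diagonal}, we get
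\[
 \sum_{i=1}^m\|q_tP_t\psi_i\|^2\leq\big\|q_t|D|^{-1/2}P_t\big\|_{\cL_2}^2
 =\sigma(q_t)\sum_{0<2\pi|n|\leq t}\frac1{2\pi|n|}\leq C_d\,t^{d-1}\sigma(q_t).
\]
The last step uses $d\geq2$. Finally, $\int_0^\infty t^{d-1}\sigma(q_t)\,dt=\|y\|_d^d/d=m/d$.
\end{proof}

\section{Proof of Theorem \ref{sufficiency}}

We bound finite compressions of $\qd x$, so no question of domains arises.

\begin{proof}[Proof of Theorem \ref{sufficiency}]
Taking real and imaginary parts and subtracting a constant, we may assume that $x=x^*$ and $\widehat x(0)=0$. Fix $r>0$. The finite-dimensional space $P_rH$ is invariant under $D$. On it, $|D|$ is positive definite and $F$ is a self-adjoint unitary. Consider the following self-adjoint operators on $P_rH$:
\[
 X=P_rxP_r,\qquad T=P_r(\qd x)P_r=\ri[F,X],\qquad Y=P_r\Gamma(x)P_r=\ri[D,X].
\]
The last equality is the Leibniz rule. Since $F|D|=|D|F=D$ and $FD=DF=|D|$,
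\begin{equation}\label{sylvester}
 |D|T+T|D|=\ri\big(DX-|D|XF+FX|D|-XD\big)=Y-FYF .
\end{equation}

Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $T$, and let $E$ be spanned by orthonormal eigenvectors for $\lambda_1,\dots,\lambda_m$. Choose a basis $\psi_1,\dots,\psi_m$ of $E$ which is orthonormal for the inner product $\langle|D|\,\cdot,\cdot\rangle$. The operator $T$ maps $E$ into itself, and computing the trace of $T|_E$ in this basis gives
\[
 \lambda_1+\dots+\lambda_m=\sum_{i=1}^m\langle|D|T\psi_i,\psi_i\rangle .
\]
Add this equality to its complex conjugate and use \eqref{sylvester}:
\[
 2m\lambda_m\leq2(\lambda_1+\dots+\lambda_m)
 =\sum_{i=1}^m\langle\Gamma(x)\psi_i,\psi_i\rangle-\sum_{i=1}^m\langle\Gamma(x)F\psi_i,F\psi_i\rangle .
\]
Both $(\psi_i)$ and $(F\psi_i)$ satisfy the hypotheses of Lemma \ref{rumin}. Hence $\lambda_m\leq C_dm^{-1/d}\|\Gamma(x)\|_d$. Replacing $x$ by $-x$ bounds the negative eigenvalues in the same way. By \eqref{gradient},
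\[
 \|P_r(\qd x)P_r\|_{d,\infty}\leq C_d\|x\|_\Hd .
\]

It remains to remove the compression. Let $Q$ be the projection onto $\ker D=\C^N\otimes1$. Then $\|(\qd x)Q\|\leq2\|x\|_2$, and $\qd x$ is symmetric on $H_0$. So $T_r=(P_r+Q)(\qd x)(P_r+Q)$ differs from $P_r(\qd x)P_r$ by an operator of rank at most $2N$ and norm at most $4\|x\|_2$. By \eqref{poincare}, $\|T_r\|_{d,\infty}\leq C_d\|x\|_\Hd$ for all $r$. In particular the $T_r$ are uniformly bounded. They converge to $\qd x$ on $H_0$ as $r\to\infty$, so they converge strongly to a bounded extension of $\qd x$. Now apply \eqref{fatou}.
\end{proof}

\section{Singular value asymptotics for polynomials}\label{sec-poly}

If $x$ is a polynomial, then \eqref{matrix} is a band matrix. Near a large frequency $n$ it is close to left multiplication by a single element of $\cM$, and this is enough to count its singular values.

\begin{prop}\label{weyl}
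If $x$ is a polynomial, then $k^{1/d}\mu(k,\qd x)\to\cN(x)$ as $k\to\infty$.
\end{prop}

\begin{proof}
Let $T=\qd x$, so that $T^*=\qd(x^*)$. Right multiplication by $U^n$ is a unitary $V_n$ on $H$ which commutes with $x$, and $V_n^*FV_n$ acts on $\C^N\otimes U^h$ as $f(n+h)$. Thus $T_n=V_n^*TV_n$ is given by the finite sum
\begin{equation}\label{shifted}
 T_n(v\otimes U^h)=\ri\sum_l\widehat x(l)\big(f(n+h+l)-f(n+h)\big)v\otimes U^lU^h .
\end{equation}

For $R>0$ and $\xi\in\R^d\setminus\{0\}$, let $n=\lfloor R\xi\rfloor$ (coordinatewise) and $s=\xi/|\xi|$. The function $f$ is homogeneous of degree $0$ and smooth away from the origin. So for fixed $h$, $l$ and $\xi$, as $R\to\infty$,
\[
 R\big(f(n+h+l)-f(n+h)\big)\longrightarrow\sum_{j=1}^dl_j\frac{\partial f}{\partial\xi_j}(\xi)
 =\frac1{|\xi|}\sum_{j=1}^dl_j\big(\gamma_j-s_jf(s)\big).
\]
Also $\|f(n+h+l)-f(n+h)\|\leq C_{h,l}(1+|n|)^{-1}$ by the mean value theorem, and $R|\xi|\leq|n|+\sqrt d$. Insert these facts in \eqref{shifted} and use $2\pi\ri\sum_ll_j\widehat x(l)U^l=\partial_jx$. We obtain, for every $\eta\in H_0$,
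\begin{equation}\label{local}
 RT_n\eta\longrightarrow\rho(\xi)\eta,\qquad\|RT_n\eta\|\leq\frac{C_{x,\eta}}{|\xi|},
 \qquad\text{where}\quad\rho(\xi)=\frac{A_x(s)}{2\pi|\xi|}\in\cM .
\end{equation}
Replacing $x$ by $x^*$ gives the same statement for $T_n^*$ and $\rho(\xi)^*$.

Define two measures of mass $N$ on $[0,\infty)$ by
\[
 \nu_{R,\xi}(\Omega)=\sum_{a=1}^N\big\langle\chi_\Omega(R^2T^*T)e_{a,n},e_{a,n}\big\rangle,\qquad
 \nu_\xi(\Omega)=\sigma\big(\chi_\Omega(|\rho(\xi)|^2)\big).
\]
Since $e_{a,n}=V_ne_{a,0}$, the $p$th moment of $\nu_{R,\xi}$ is $\sum_a\langle(R^2T_n^*T_n)^pe_{a,0},e_{a,0}\rangle$. Each factor $T_n$ or $T_n^*$ shifts frequencies by at most the degree of $x$. So this expression involves only the restrictions of $RT_n$ and $RT_n^*$ to a finite-dimensional subspace of $H_0$, which is independent of $R$ and $\xi$. Hence \eqref{local} and \eqref{diagonal} give
\begin{equation}\label{moments}
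 \int t^p\,d\nu_{R,\xi}(t)\longrightarrow\sigma\big(|\rho(\xi)|^{2p}\big)=\int t^p\,d\nu_\xi(t),
 \qquad\int t^p\,d\nu_{R,\xi}(t)\leq\frac{C_{x,p}}{|\xi|^{2p}} .
\end{equation}

The measure $\nu_\xi$ has compact support. It has an atom at $1$ only if $2\pi|\xi|$ is an atom of the distribution of $|A_x(s)|$, and this happens for at most countably many $\xi$ on each ray. By the method of moments, $\nu_{R,\xi}((1,\infty))\to\nu_\xi((1,\infty))$ for almost every $\xi$. Moreover, \eqref{moments} with $p=d$ gives the integrable majorant
\[
 \nu_{R,\xi}((1,\infty))\leq\min\{N,\,C_{x,d}|\xi|^{-2d}\}.
\]

The number of singular values of $T$ above $1/R$ is the trace of $\chi_{(1,\infty)}(R^2T^*T)$, which we compute in the basis $(e_{a,n})$. Each cube $\{\xi:\lfloor R\xi\rfloor=n\}$ has volume $R^{-d}$. So dominated convergence yields
\begin{align*}
 R^{-d}\,\#\{k:\mu(k,T)>1/R\}&=\int_{\R^d}\nu_{R,\xi}((1,\infty))\,d\xi\\
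 &\longrightarrow\int_\Sp\int_0^\infty\sigma\big(\chi_{(2\pi r,\infty)}(|A_x(s)|)\big)r^{d-1}\,dr\,ds=\cN(x)^d .\qedhere
\end{align*}
\end{proof}

\section{The trace formula}\label{sec-trace}

We first compare $\cN$ with the Sobolev seminorm, and then extend Proposition \ref{weyl} by density.

\begin{lem}\label{equivalence}
For $x\in\Hd(\qt)$ we have $c_d\|x\|_\Hd\leq\cN(x)\leq C_d\|x\|_\Hd$.
\end{lem}

\begin{proof}
The upper bound is the triangle inequality in $L_d(\cM)$. The mean of $s_js_k$ over $\Sp$ is $\delta_{j,k}/d$, so the mean of $A_x(s)$ is $(1-\frac1d)\Gamma(x)$. Jensen's inequality and \eqref{gradient} give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace} and Corollary \ref{bound}]
By Theorem \ref{sufficiency} and Lemma \ref{equivalence},
\[
 \beta_L:=\|\qd x-\qd x_L\|_{d,\infty}\to0\qquad\text{and}\qquad\cN(x_L)\to\cN(x).
\]
Let $0<\varepsilon<1$, $k\geq 1$ and $l=\lfloor\varepsilon k\rfloor$. By \eqref{fan1},
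\[
 \mu(k+l,\qd x_L)-\beta_L(\varepsilon k)^{-1/d}\leq\mu(k,\qd x)\leq\mu(k-l,\qd x_L)+\beta_L(\varepsilon k)^{-1/d}.
\]
By Proposition \ref{weyl}, every limit point of $k^{1/d}\mu(k,\qd x)$ therefore lies between
\[
 (1+\varepsilon)^{-1/d}\cN(x_L)-\varepsilon^{-1/d}\beta_L\qquad\text{and}\qquad
 (1-\varepsilon)^{-1/d}\cN(x_L)+\varepsilon^{-1/d}\beta_L .
\]
Letting $L\to\infty$ and then $\varepsilon\to0$ shows that $k\mu(k,\qd x)^d\to\cN(x)^d$.

By the spectral theorem there are thus pairwise orthogonal rank one projections $p_k$ and numbers $\varepsilon_k\to0$ such that
\[
 |\qd x|^d=\cN(x)^d\sum_{k\geq0}\frac{p_k}{k+1}+\sum_{k\geq0}\frac{\varepsilon_kp_k}{k+1}.
\]
The trace $\varphi$ equals $1$ on the first sum. The second sum is a limit of finite rank operators in $\cL_{1,\infty}$, so $\varphi$ vanishes on it. This proves the theorem, and the corollary follows from Lemma \ref{equivalence}.
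\end{proof}

The next proposition settles the status of \eqref{printed}. It is not used elsewhere.

\begin{prop}\label{correction}
If $d=2$, or if all entries of $\theta$ are integers, then \eqref{printed} holds for every self-adjoint $x\in\Hd(\qt)$, with $c_d=N/(d(2\pi)^d)$. In all other cases there is no constant $c_d$ for which \eqref{printed} holds for all self-adjoint polynomials.
\end{prop}

\begin{proof}
For self-adjoint $x$, the $b_j=b_j(s)$ are self-adjoint, and
\[
 |A_x(s)|^2=1\otimes B+Z,\qquad B=\sum_jb_j^2,\qquad Z=\sum_{j<k}\gamma_j\gamma_k\otimes[b_j,b_k].
\]
If $Z=0$ for all $s$, then Theorem \ref{trace} is \eqref{printed} with the stated constant. This is so when $\theta$ is integral, since the algebra is then commutative. It is also so when $d=2$, since $s_1b_1+s_2b_2=0$.

Now let $d\geq3$ and, after relabelling, $\theta_{1,2}\notin\Z$. For $x=U_1+U_1^*$, all the $b_j$ are multiples of $\partial_1x\neq0$. So $Z=0$, and \eqref{printed} forces $c_d=N/(d(2\pi)^d)$.

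Next take $x=U_1+U_1^*+U_2+U_2^*$. The conditional expectation $N^{-1}\tr\otimes\mathrm{id}$ onto $1\otimes L_\infty(\qt)$ is a contraction on $L_{d/2}(\cM)$. It fixes $1\otimes B$, and it annihilates $Z$ because $\tr(\gamma_j\gamma_k)=0$ for $j\neq k$. Hence $t\mapsto\|1\otimes B+tZ\|_{d/2}$ is minimal at $t=0$. The space $L_{d/2}(\cM)$ is strictly convex because $1<d/2<\infty$ \cite[Section 5]{PX}, so the minimiser is unique when $Z\neq0$. Therefore
\[
 \sigma\big(|A_x(s)|^d\big)\geq N\tau(B^{d/2}),
\]
with strict inequality wherever $Z\neq0$. At $s=(0,0,1,0,\dots,0)$ we have
\[
 Z=-4\pi^2\,\gamma_1\gamma_2\otimes[U_1-U_1^*,U_2-U_2^*],
\]
and the coefficient of $U_1U_2$ in this commutator is $1-e^{-2\pi\ri\theta_{1,2}}\neq0$. By continuity, $Z\neq0$ on a nonempty open subset of $\Sp$. So for this $x$ the left side of \eqref{printed} is strictly larger than the right.
\end{proof}

\section{Proof of Theorem \ref{necessity}}\label{sec-nec}

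We apply Proposition \ref{weyl} to the Fej\'er means of $x$.

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $W_z$ be the unitary $e_{a,n}\mapsto z^ne_{a,n}$ on $H$. Comparing matrix entries by means of \eqref{matrix}, we have the weak integral
\[
 \qd x_L=\int_{\T^d}K_L(z)\,W_z(\qd x)W_z^*\,dz .
\]
As $K_L(z)\,dz$ is a probability measure, \eqref{fan2} gives, for every $m\geq1$,
\[
 m\,\mu(m-1,\qd x_L)\leq\sum_{k<m}\mu(k,\qd x_L)\leq\sum_{k<m}\mu(k,\qd x)\leq2m^{1-1/d}\|\qd x\|_{d,\infty}.
\]
Divide by $m^{1-1/d}$ and let $m\to\infty$. By Proposition \ref{weyl} and Lemma \ref{equivalence},
\[
 c_d\|x_L\|_\Hd\leq\cN(x_L)\leq2\|\qd x\|_{d,\infty}.
\]
So for each $j$ the sequence $(\partial_jx_L)_L$ is bounded by $C_d\|\qd x\|_{d,\infty}$ in the reflexive space $L_d(\qt)$. A weak cluster point obeys the same bound and has Fourier coefficients $2\pi\ri n_j\widehat x(n)$. It is therefore $\partial_jx$, and the theorem follows.
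\end{proof}

\begin{proof}[Proof of Corollary \ref{triviality}]
We have $\qd x\in\cL_p\subset\cL_d\subset\cL_{d,\infty}$, so $x\in\Hd(\qt)$ by Theorem \ref{necessity}. The sequence $\mu(k,\qd x)^d$ is non-increasing and summable, so $k\mu(k,\qd x)^d\to0$. Theorem \ref{trace} and Lemma \ref{equivalence} give $\|x\|_\Hd=0$, and $x$ is constant by \eqref{poincare}.
\end{proof}

\end{document}
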